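\documentclass[12pt]{article}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\df}{def}

\providecommand{\keywords}[1]{{\small\textbf{\textit{Keywords---}} #1}}

\title{There are triangle-free graphs with $\alpha=\gamma^{\infty}<\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klostermeyer and Mynhardt asked whether the eternal domination number of a triangle-free graph can be equal to its independence number and less than its clique covering number. It is known that no such graph has fewer than 15 vertices. We prove that such graphs exist and can have arbitrarily large girth. Moreover, if the first two parameters of a triangle-free graph are equal to $k$, then the largest possible value of the third is of order $k^2/\log k$.
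\end{abstract}

\keywords{eternal dominating set, independent set, clique covering, triangle-free graph}

\section{Introduction}

Unless stated otherwise, a graph is finite and undirected, with no loops or multiple edges. Suppose that guards stand on the vertices of a set $D\subseteq V(G)$, one on each vertex. An attacker repeatedly names an unoccupied vertex, and each time one guard has to move to it along an edge. The set $D$ is an \textit{eternal dominating set} of $G$ if the guards can answer forever, whatever the attacker does after seeing their earlier moves. The least size of such a set is the \textit{eternal domination number} $\gamma^{\infty}(G)$. We write $\gamma(G)$ for the \textit{domination number} and $\alpha(G)$ for the \textit{independence number} of $G$. The \textit{clique covering number} $\theta(G)$ is the least number of cliques that partition $V(G)$, and a partition with this many cliques is a \textit{minimum clique partition} (MCP).

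Eternal domination was introduced in~\cite{BCG04}, together with the chain
$$\gamma(G)\leq\alpha(G)\leq\gamma^{\infty}(G)\leq\theta(G).$$
The first graphs with $\gamma^{\infty}<\theta$ were found in~\cite{GHH05}. Every graph satisfies $\gamma^{\infty}(G)\leq\binom{\alpha(G)+1}{2}$~\cite{KM07}, and this bound is attained~\cite{GK08}. We deal only with the model described above, known as \textit{one guard moves}. Other models are surveyed in~\cite{KM16}.

Much of the work on this chain asks when an equality to the left of $\gamma^{\infty}$ forces the equality to its right. The Gamma-Theta Conjecture asserted that $\gamma=\gamma^{\infty}$ does so. Klostermeyer and Mynhardt proved it for triangle-free graphs and asked whether, in this class, the weaker assumption $\alpha=\gamma^{\infty}$ is enough.

\begin{problem}[\cite{KM15}, see also \cite{MMV22}]\label{p1}
Is there a triangle-free graph $G$ with $\alpha(G)=\gamma^{\infty}(G)<\theta(G)$?
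\end{problem}

The next two theorems collect the closest earlier results in both directions.

\begin{theorem}\label{thm1}
Each of the following conditions implies $\gamma^{\infty}(G)=\theta(G)$:

(a) \cite{BCG04} $G$ is perfect;

(b) \cite{KM05} $\alpha(G)=\gamma^{\infty}(G)=2$;

(c) \cite{KM15} $G$ is triangle-free and $\gamma(G)=\gamma^{\infty}(G)$;

(d) \cite{T24} $G$ is planar and $\gamma(G)=\gamma^{\infty}(G)$;

(e) \cite{MMV22} $G$ is triangle-free, has at most 14 vertices, and $\alpha(G)=\gamma^{\infty}(G)$.
\end{theorem}

\begin{theorem}\label{thm2}
The following graphs exist:

(a) \cite{KM05} A graph with $\alpha=\gamma^{\infty}=k$ and $\theta=t$, for all $t\geq k\geq3$;

(b) \cite{MMV22} A triangle-free graph on 13 vertices with $\gamma^{\infty}<\theta$, and infinitely many larger ones;

(c) \cite{AK26} A graph on 243 vertices with $\gamma=\gamma^{\infty}=3<\theta$.
\end{theorem}

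The last graph disproves the Gamma-Theta Conjecture. It contains triangles, as do the graphs in~(a) with $t>k$, and to our knowledge Problem~\ref{p1} has remained open. Our main result answers it.

\begin{theorem}\label{thm3}
(a) There is a constant $c>0$ such that, for every sufficiently large integer $k$ and every integer $t$ with $k\leq t\leq ck^2/\ln k$, some triangle-free graph $G$ has
$$\alpha(G)=\gamma^{\infty}(G)=k,\qquad \theta(G)=t.$$

(b) For every $\ell\geq3$, every integer $k\geq k_0(\ell)$ and every integer $t$ with $k\leq t\leq k^{1+1/\ell}$, some graph of girth greater than $\ell$ has the same parameters.
\end{theorem}

Part~(a) is best possible up to the value of $c$, because a triangle-free graph with independence number $k$ has $O(k^2/\ln k)$ vertices~\cite{AKS80}. Both parts follow from one deterministic statement. A graph is \textit{$b$-joined} if there is an edge between any two disjoint sets of $b$ vertices.

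\begin{theorem}\label{thm4}
Let $H$ be a $b$-joined graph and let $I\subseteq V(H)$ be any set with $|I|\geq40b$. By deleting the edges inside $I$ and fewer than $b$ vertices outside $I$, one can obtain a graph $G$ with $\alpha(G)=\gamma^{\infty}(G)=|I|$.
\end{theorem}

Our arrangements of guards can be described by the notion of a \textit{$\theta$-independent set}, which Taletskii~\cite{T24} introduced to prove Theorem~\ref{thm1}(d). He uses such sets in induced subgraphs of a counterexample whose clique covering number is as small as possible. Here they appear in the defence. At every moment our guards form a $\theta$-independent set in an induced subgraph with $\theta=|I|$, and both the subgraph and its MCP change in the course of the game.

To control these changes we keep a Hall-type condition on all small sets of vertices. The way in which one guard is chosen (Lemma~\ref{l4}) adapts the argument of Friedman and Pippenger~\cite{FP87} and of Feldman, Friedman and Pippenger~\cite{FFP88}; see~\cite{DKN20} for a recent account. The removal of poorly expanding sets (Lemma~\ref{l5}) is in the spirit of expander pruning~\cite{SW19}. The first of these tools quickly gives $\gamma^{\infty}<4b$ for every $b$-joined graph. As a by-product, almost all graphs on $n$ vertices have $\gamma^{\infty}=\Theta(\log n)$, which improves the bound $O(\log^2n)$ from~\cite{MMV22}. The main difficulty is that Problem~\ref{p1} allows no guards beyond the $|I|$ needed to occupy $I$. It is overcome in Lemma~\ref{l12}.

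\section{Terminology}

\subsection{Basics}

Let $G$ be a graph. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $N[X]$ is the set consisting of $X$ and all neighbors of its vertices. We abbreviate $N[\{v\}]$, $X\cup\{v\}$ and $X\setminus\{v\}$ to $N[v]$, $X+v$ and $X-v$. A graph has \textit{girth greater than $\ell$} if it contains no cycle of length at most $\ell$.

The letter $b$ always stands for a positive integer. Induced subgraphs of a $b$-joined graph are $b$-joined. Since no edge joins $X$ to $V(G)\setminus N[X]$, every $b$-joined graph $G$ satisfies
\begin{equation}\label{eq1}
|V(G)\setminus N[X]|<b\quad\text{whenever }|X|\geq b.
\end{equation}

\subsection{$\theta$-independent sets}\label{s22}

Following~\cite{T24}, a set of vertices is \textit{$\theta$-independent} in an MCP $\mathcal{C}$ if it meets each clique of $\mathcal{C}$ at most once.

We need MCPs of one kind only. Let $I$ be an independent set of $G$, let $M$ be a matching whose every edge has one end in $I$, and let $U$ be the set of the other ends. The edges of $M$ and the unmatched vertices of $I$ partition $I\cup U$ into $|I|$ cliques. As $I$ is independent, this is an MCP of $G[I\cup U]$. We denote it by $\mathcal{C}(I,M)$. A $\theta$-independent set of size $|I|$ in $\mathcal{C}(I,M)$ consists of all unmatched vertices of $I$ and one end of each edge of $M$.

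\subsection{Deficiency}\label{s23}

Fix a graph $G$ and the integer $b$. Let $Q,P\subseteq V(G)$; these sets may intersect. One should think of $Q$ as the vertices to be defended and of $P$ as the resource available to them. For an integer $\lambda\geq1$, put
$$d_{\lambda}(X,P)=\lambda|X|-|N[X]\cap P|,$$
$$\df_{\lambda}(Q,P)=\max\{d_{\lambda}(X,P): X\subseteq Q,\ |X|\leq2b\}.$$
The sets $X$ that attain this maximum are called \textit{extremal}. Taking $X=\emptyset$ shows that the \textit{deficiency} $\df_{\lambda}(Q,P)$ is nonnegative. It does not grow if $Q$ is replaced by a subset, and it grows by at most one if a vertex is removed from $P$.

We say that $P$ \textit{supports} $Q$ if $\df_1(Q,P)=0$, that is, if $|N[X]\cap P|\geq|X|$ for all $X\subseteq Q$ with $|X|\leq2b$.

The pair $(Q,P)$ is \textit{joined} if $|P\setminus N[X]|<b$ for every $X\subseteq Q$ with $|X|\geq b$. It is \textit{$\lambda$-rich} if it is joined and $|P|\geq(2\lambda+1)b$. Both properties survive when $Q$ is replaced by a subset. By~(\ref{eq1}), all pairs in a $b$-joined graph are joined.

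\section{Preliminary results}

\subsection{Joined graphs}

The first lemma is the case of a complete host graph in a theorem of Guo and Warnke.

\begin{lemma}[\cite{GW20}, Theorem~4]\label{l1}
There is a constant $c_1>0$ such that, for every sufficiently large $n$, some triangle-free graph on $n$ vertices is $\lceil c_1\sqrt{n\ln n}\,\rceil$-joined.
\end{lemma}

The second is the deletion argument of Erd\H{o}s~\cite{E59}. We include its proof so that the answer to Problem~\ref{p1} does not depend on Lemma~\ref{l1}.

\begin{lemma}\label{l2}
Let $\ell\geq3$, $n\geq2$ and $b=\lceil24n^{1-1/\ell}\ln(2n)\rceil$. Then there is a $b$-joined graph on $n$ vertices with girth greater than $\ell$.
\end{lemma}

\begin{proof}
On $2n$ vertices, take each edge independently with probability $p=n^{1/\ell-1}/8$. The expected number of cycles of length at most $\ell$ does not exceed
$$\sum_{i=3}^{\ell}(2np)^i\leq n\sum_{i\geq3}4^{-i}=n/48.$$
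Hence there are more than $n$ of them with probability at most $1/48$. Since $pb\geq3\ln(2n)$, the graph fails to be $b$-joined with probability at most
$$(2n)^{2b}e^{-pb^2}\leq(2n)^{-b}\leq1/4.$$
Choose an outcome in which neither event occurs, and delete a set of $n$ vertices that meets all cycles of length at most $\ell$.
\end{proof}

\subsection{Rich pairs}

\begin{lemma}\label{l3}
Let $(Q,P)$ be a $\lambda$-rich pair.

(a) Every extremal set has fewer than $b$ vertices, and $\df_{\lambda}(Q,P)<\lambda b$.

(b) The union and the intersection of two extremal sets are extremal.
\end{lemma}

\begin{proof}
(a) If $X\subseteq Q$ and $b\leq|X|\leq2b$, then
$$|N[X]\cap P|>|P|-b\geq2\lambda b\geq\lambda|X|.$$
So $d_{\lambda}(X,P)<0$ and $X$ is not extremal. The second assertion follows from $d_{\lambda}(X,P)\leq\lambda|X|$.

(b) For all sets $X,Y$ we have $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$. Therefore
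\begin{equation}\label{eq2}
d_{\lambda}(X\cup Y,P)+d_{\lambda}(X\cap Y,P)\geq d_{\lambda}(X,P)+d_{\lambda}(Y,P).
\end{equation}
If $X$ and $Y$ are extremal, then $|X\cup Y|\leq2b$ by~(a). Thus neither term on the left exceeds $\df_{\lambda}(Q,P)$, and so both are equal to it.
\end{proof}

\begin{lemma}\label{l4}
Let $(Q,P)$ be a $\lambda$-rich pair, and let $v\in Q\setminus P$ have a neighbor in $P$. Then $v$ has a neighbor $u\in P$ such that
$$\df_{\lambda}(Q-v,P-u)\leq\df_{\lambda}(Q,P)\quad\text{and}\quad\df_{\lambda}(Q,P-u+v)\leq\df_{\lambda}(Q,P).$$
\end{lemma}

\begin{proof}
We first find a neighbor $u\in P$ of $v$ such that
\begin{equation}\label{eq3}
\text{every extremal set }X\text{ with }u\in N[X]\text{ contains }v.
\end{equation}
If all extremal sets contain $v$, any neighbor of $v$ in $P$ will do. Otherwise, let $Y$ be the union of the extremal sets that avoid $v$. By Lemma~\ref{l3}, $Y$ is extremal and $|Y|<b$. Hence $d_{\lambda}(Y+v,P)\leq d_{\lambda}(Y,P)$, which means that $N[v]\cap P$ has at least $\lambda$ vertices outside $N[Y]$. Any one of them can be taken as $u$.

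Now let $X\subseteq Q$ and $|X|\leq2b$. The inequality $d_{\lambda}(X,P-u)>\df_{\lambda}(Q,P)$ can hold only if $X$ is extremal and $u\in N[X]$. In that case $v\in X$ by~(\ref{eq3}), which gives the first assertion. For such a set $X$ we also have $d_{\lambda}(X,P-u+v)=d_{\lambda}(X,P)$. For every other $X$ we have $d_{\lambda}(X,P-u+v)\leq d_{\lambda}(X,P-u)\leq\df_{\lambda}(Q,P)$. This gives the second assertion.
\end{proof}

\textbf{Remark~1.} If $P$ supports $Q$, then every vertex of $Q\setminus P$ has a neighbor in $P$. For a 1-rich pair, Lemma~\ref{l4} then says that $P-u$ supports $Q-v$ and that $P-u+v$ supports $Q$.

\begin{lemma}\label{l5}
Let $(Q,P)$ be a $\lambda$-rich pair, $X\subseteq Q$ and $|X|\leq b$. Then
$$\df_{\lambda}(Q\setminus X,P)\leq\df_{\lambda}(Q,P)-d_{\lambda}(X,P).$$
\end{lemma}

\begin{proof}
Let $Y$ be extremal for the $\lambda$-rich pair $(Q\setminus X,P)$. Then $X\cap Y=\emptyset$, and $|X\cup Y|\leq2b$ by Lemma~\ref{l3}(a). By~(\ref{eq2}),
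$$\df_{\lambda}(Q,P)\geq d_{\lambda}(X\cup Y,P)\geq d_{\lambda}(X,P)+\df_{\lambda}(Q\setminus X,P),$$
as required.
\end{proof}

\begin{lemma}\label{l6}
Let $(Q,P)$ be a 1-rich pair, and let $P$ support a set $Q_0\subseteq Q$. Then there is a set $B\subseteq Q\setminus Q_0$ such that $|B|<b$ and $P$ supports $Q\setminus B$.
\end{lemma}

\begin{proof}
Suppose that $\df_1(Q,P)>0$. By Lemma~\ref{l3}(b), the intersection $X$ of all extremal sets is extremal. Since $d_1(X,P)>0$, there is a vertex $x\in X\setminus Q_0$. No extremal set avoids $x$, so $\df_1(Q-x,P)<\df_1(Q,P)$. The pair $(Q-x,P)$ is again 1-rich and $Q_0\subseteq Q-x$, so the step can be repeated. By Lemma~\ref{l3}(a), the deficiency becomes zero after fewer than $b$ steps.
\end{proof}

\subsection{Eternal dominating sets}

We use two known facts.

\begin{lemma}[\cite{BCG04,KM09}]\label{l7}
Every graph $G$ satisfies $\alpha(G)\leq\gamma^{\infty}(G)$. If $G'$ is an induced subgraph of $G$, then $\gamma^{\infty}(G')\leq\gamma^{\infty}(G)$.
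\end{lemma}

The rest of this subsection is not needed for Theorem~\ref{thm3}. It shows the simplest use of rich pairs.

\begin{lemma}\label{l8}
If $G$ is $b$-joined, then $\gamma^{\infty}(G)<4b$.
\end{lemma}

\begin{proof}
We may assume that $|V(G)|\geq4b$. Let $P$ be any set of $3b$ vertices. It supports itself, so by Lemma~\ref{l6} it supports $V(G)\setminus B$ for some set $B$ disjoint from $P$ with $|B|<b$. The set $D=P\cup B$ supports $V(G)$, because for $|X|\leq2b$ we have
$$|N[X]\cap D|\geq|N[X\setminus B]\cap P|+|X\cap B|\geq|X|.$$
By Remark~1, if a set of at least $3b$ guards supports $V(G)$, then any attack can be answered so that this remains true. Hence $D$ is an eternal dominating set.
\end{proof}

\begin{corollary}\label{cor1}
Almost all graphs $G$ on $n$ vertices satisfy
$$(2-o(1))\log_2n\leq\gamma^{\infty}(G)\leq8\log_2n+4.$$
\end{corollary}

\begin{proof}
The lower bound is the standard estimate for $\alpha(G)$. For $b=\lceil2\log_2n\rceil$, a uniformly random graph fails to be $b$-joined with probability at most $\binom nb^22^{-b^2}\leq(b!)^{-2}$. Now apply Lemma~\ref{l8}.
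\end{proof}

\textbf{Remark~2.} The proofs of Lemmas~\ref{l3}--\ref{l6} and~\ref{l8} do not use the symmetry of adjacency. They apply to digraphs, with guards moving along arcs, if $N[v]$ is the closed in-neighborhood of $v$ and~(\ref{eq1}) is taken as the definition of $b$-joined. So the upper bound of Corollary~\ref{cor1} holds for almost all tournaments. On the other hand, every tournament on $n$ vertices has a transitive subtournament on at least $\log_2n$ vertices and therefore needs that many guards~\cite{BJK18}. Thus the oriented eternal domination number of $K_n$, defined in~\cite{BJK18} as the minimum of $\gamma^{\infty}$ over all orientations, is $\Theta(\log n)$.

\section{Defending with $\alpha$ guards}

In this section we prove Theorem~\ref{thm4}. We fix a $b$-joined graph $H$ and a set $I\subseteq V(H)$ of size $k\geq40b$. Subsection~\ref{s41} defines the graph $G$, subsection~\ref{s42} describes the arrangements of guards that we use, and subsection~\ref{s43} gives the strategy.

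\subsection{The graph}\label{s41}

The pair $(V(H)\setminus I,I)$ is 1-rich in $H$. By Lemma~\ref{l6} with $Q_0=\emptyset$, there is a set $B\subseteq V(H)\setminus I$ such that $|B|<b$ and $I$ supports
$$W=V(H)\setminus(I\cup B).$$
Let $G$ be obtained from $H[I\cup W]$ by deleting all edges inside $I$. From now on all notions refer to $G$.

\begin{lemma}\label{l9}
The set $I$ is independent and supports $W$. If $Q,P\subseteq V(G)$ and at least one of these two sets lies in $W$, then the pair $(Q,P)$ is joined.
\end{lemma}

\begin{proof}
The set $I$ is independent by construction. If $X\subseteq W$ or $P\subseteq W$, then no deleted edge joins $X$ to $P$, so the set $N[X]\cap P$ is the same in $G$ as in $H$. The remaining assertions now follow from the choice of $B$ and from~(\ref{eq1}) for $H$.
\end{proof}

\subsection{Positions}\label{s42}

Consider a matching $M$ between $I$ and $W$, each edge of which is labelled \textit{fixed} or \textit{mobile}. We use the following notation:
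\begin{itemize}
\item $A$ is the set of unmatched vertices of $I$, called the \textit{reserve};
\item $Z\subseteq W$ is the set of ends in $W$ of the fixed edges;
\item $S\subseteq W$ and $T\subseteq I$ are the two sets of ends of the mobile edges.
\end{itemize}
Thus $|S|=|T|$, $|M|=|S|+|Z|$ and $|A|=k-|M|$.

A \textit{position} is such a labelled matching together with a set $D$ of guards, subject to two conditions:

(P1) $D$ is a $\theta$-independent set of size $k$ in $\mathcal{C}(I,M)$, and $S\subseteq D$;

(P2) $A$ supports $W\setminus Z$.

\noindent In other words, (P1) says that $D$ consists of $A$, $S$ and one end of each fixed edge.

A position is \textit{basic} if it has no mobile edges, $D=A\cup Z$ and $|M|\leq30b$. By Lemma~\ref{l9}, $M=\emptyset$ and $D=I$ form a basic position.

\begin{lemma}\label{l10}
Suppose that a vertex $v\notin D$ is attacked in some position. Each of the following answers is possible and leads to a position.

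(a) If $v$ is an end of a fixed edge, the guard on its other end moves to $v$. The matching does not change.

(b) If $v\in T$, the guard on the other end of its mobile edge moves to $v$. This edge is removed from $M$, so $v$ joins the reserve.

(c) If $v\in W\setminus(S\cup Z)$ and $|M|\leq37b$, a guard moves to $v$ from a suitable vertex $u\in A$. The edge $uv$ is added to $M$ as a fixed edge.
\end{lemma}

\begin{proof}
In~(a) the sets $A$ and $Z$ do not change, and in~(b) the set $A$ grows while $Z$ does not change. So (P2) is preserved. In~(c) we have $|A|\geq3b$, so the pair $(W\setminus Z,A)$ is 1-rich by Lemma~\ref{l9}. By (P2) and Remark~1, $v$ has a neighbor $u\in A$ such that $A-u$ supports $W\setminus(Z+v)$. This is (P2) for the new matching. Condition (P1) is clear in all three cases.
\end{proof}

\begin{lemma}\label{l11}
For every position with $|M|\leq30b$ there is a basic position with the same set of guards.
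\end{lemma}

\begin{proof}
Relabel all mobile edges as fixed. This enlarges $Z$ and does not change $A$, so (P2) still holds.

Next, suppose that a fixed edge $zj$, where $z\in W$ and $j\in I$, has its guard on $j$. Remove this edge from $M$. Then $j$ joins $A$ and $z$ leaves $Z$. We only need to check (P2) for sets $X\subseteq(W\setminus Z)+z$ with $z\in X$ and $|X|\leq2b$. For these,
$$|N[X]\cap(A+j)|\geq|N[X-z]\cap A|+1\geq|X|.$$
After all such edges are removed, the position is basic.
\end{proof}

\textbf{Remark~3.} The answers of Lemma~\ref{l10} alone would soon exhaust the reserve. We therefore let the guards on $S$ move inside $W$ and match them to $T$ anew after each move. Vertices at which this could fail are set aside and defended along fixed edges. Each attack on $T$ takes one edge out of $M$, but it may force us to set more vertices aside. The next lemma shows that, apart from an initial loss, each such attack costs at most half a vertex on average. Hence $M$ stays small.

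\subsection{Rounds}\label{s43}

\begin{lemma}\label{l12}
Starting from a basic position with $|M|=30b$, the guards can answer every attack, either forever or until they reach a basic position again after at least one move.
\end{lemma}

\begin{proof}
We call this part of the game a \textit{round}. At its start $|A|\geq10b$, so the pair $(W,A)$ is 1-rich. By (P2) and Lemma~\ref{l6} with $Q_0=W\setminus Z$, there is a set $Z_0\subseteq Z$ such that $|Z_0|<b$ and $A$ supports $W\setminus Z_0$. Relabel as mobile all edges of $M$ that do not meet $Z_0$. Their guards stand in $W$, so we obtain a position with $Z=Z_0$.

During the round we keep a position, a set $C\subseteq W$ of \textit{active} vertices, and two counters $r$ and $p$. Initially $C=W\setminus Z_0$ and $r=p=0$. The counter $r$ records the number of attacks on $T$, and the round ends as soon as $r=7b$. Put
$$\Phi=\df_7(C\cup T,S)+\df_7(C,T).$$
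We maintain the following conditions:
\begin{align}
&S\subseteq C\subseteq W\setminus Z,\label{i1}\\
&|S|\geq29b-r-p,\label{i2}\\
&|S|+|W\setminus C|\leq30b-r+p,\label{i3}\\
&\Phi\leq14b+2r-4p.\label{i4}
\end{align}
Initially $|S|=30b-|Z_0|$, so (\ref{i1})--(\ref{i3}) hold. The pairs $(C\cup T,S)$ and $(C,T)$ are then 7-rich by Lemma~\ref{l9}, and~(\ref{i4}) follows from Lemma~\ref{l3}(a).

\begin{claim}\label{cl1}
If (\ref{i1})--(\ref{i4}) hold and $r\leq7b$, then the pairs $(C\cup T,S)$ and $(C,T)$ are 7-rich, and $|M|\leq37b-r$.
\end{claim}

\begin{proof}
Since $\Phi\geq0$, condition~(\ref{i4}) gives $p\leq(14b+2r)/4\leq7b$. By~(\ref{i2}), $|S|=|T|\geq15b$. Both pairs are joined by Lemma~\ref{l9}, hence they are 7-rich. Finally, $Z\subseteq W\setminus C$ by~(\ref{i1}), so~(\ref{i3}) gives
$$|M|=|S|+|Z|\leq30b-r+p\leq37b-r,$$
as required.
\end{proof}

Call a set $X$ with $1\leq|X|\leq b$ \textit{weak} if at least one of the following holds:

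(W1) $X\subseteq C\cup T$ and $|N[X]\cap S|\leq|X|$;

(W2) $X\subseteq C$ and $|N[X]\cap T|\leq|X|$.

\noindent To \textit{prune} a weak set $X$, we relabel as fixed every mobile edge that has an end in $X$. We remove from $C$ the ends in $W$ of these edges and all vertices of $X\cap C$, and we increase $p$ by $|X|$. No guard moves.

\begin{claim}\label{cl2}
Pruning a weak set leads to a position, preserves (\ref{i1})--(\ref{i4}), and decreases $\Phi$.
\end{claim}

\begin{proof}
The sets $A$ and $D$ do not change and $Z$ does not shrink, so we still have a position. Let $S',T',C'$ be the new values of $S,T,C$. At most $|X|$ edges are relabelled, hence
\begin{equation}\label{eq8}
|S\setminus S'|=|T\setminus T'|\leq|X|.
\end{equation}
This preserves~(\ref{i2}). A vertex of $S$ leaves $C$ exactly when it passes from $S$ to $Z$, which preserves~(\ref{i1}). Such a vertex does not affect the sum $|S|+|W\setminus C|$. All other vertices that leave $C$ belong to $X$, which preserves~(\ref{i3}).

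It remains to estimate $\Phi$. We have $d_7(X,S)\geq6|X|$ under (W1) and $d_7(X,T)\geq6|X|$ under (W2). By Claim~\ref{cl1}, Lemma~\ref{l5} applies to the corresponding pair. The deficiency of the other pair does not grow when $X$ is removed from its first set. Therefore
$$\df_7((C\cup T)\setminus X,S)+\df_7(C\setminus X,T)\leq\Phi-6|X|.$$
Every vertex of $X\cap T$ is an end of a relabelled edge, so $C'\cup T'\subseteq(C\cup T)\setminus X$. Also $C'\subseteq C\setminus X$. By~(\ref{eq8}), replacing $S$ with $S'$ and $T$ with $T'$ in the second arguments adds at most $|X|$ to each deficiency. Thus
$$\df_7(C'\cup T',S')+\df_7(C',T')\leq\Phi-4|X|,$$
and~(\ref{i4}) is preserved.
\end{proof}

Before each attack we prune weak sets, one at a time, until none is left. This process stops, since $\Phi$ is a nonnegative integer.

\begin{claim}\label{cl3}
Suppose that there are no weak sets. Then, for all $u\in S$ and $v\in C\setminus S$, the graph $G$ has a perfect matching between $S-u+v$ and $T$.
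\end{claim}

\begin{proof}
Put $S^*=S-u+v$, so that $S^*\subseteq C$ and $|S^*|=|T|$. If there is no such matching, Hall's theorem gives a set $X\subseteq T$ with $|N[X]\cap S^*|<|X|$. Let $Y=S^*\setminus N[X]$. Then $|X|+|Y|>|T|$, and in particular $X$ and $Y$ are nonempty. The pair $(T,S^*)$ is joined by Lemma~\ref{l9}, so $|X|<b$ or $|Y|<b$.

If $|X|<b$, then $X$ is weak by (W1), because
$$|N[X]\cap S|\leq|N[X]\cap S^*|+1\leq|X|.$$
If $|Y|<b$, then $Y$ is weak by (W2). Indeed, no edge joins $Y$ to $X$, so
$$|N[Y]\cap T|\leq|T|-|X|<|Y|.$$
In both cases we have a contradiction.
\end{proof}

We can now answer an attack. Suppose that $r<7b$, that there are no weak sets, and that a vertex $v\notin D$ is attacked. By (P1) and~(\ref{i1}), exactly one of the following cases occurs.

\textbf{Case 1.} $v$ is an end of a fixed edge. Apply Lemma~\ref{l10}(a). None of the sets in (\ref{i1})--(\ref{i4}) changes.

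\textbf{Case 2.} $v\in T$. Apply Lemma~\ref{l10}(b) and increase $r$ by one. The sets $C$ and $Z$ do not change, and each of $S$ and $T$ loses one vertex. Hence (\ref{i1})--(\ref{i3}) are preserved. Each term of $\Phi$ grows by at most one, so~(\ref{i4}) is preserved too.

\textbf{Case 3.} $v\in W\setminus(C\cup Z)$. By Claim~\ref{cl1}, we may apply Lemma~\ref{l10}(c). The sets $S$, $T$ and $C$ do not change. The new vertex of $Z$ is not in $C$, so all four conditions are preserved.

\textbf{Case 4.} $v\in C\setminus S$. The set $\{v\}$ is not weak, so $v$ has a neighbor in $S$. By Claim~\ref{cl1} and Lemma~\ref{l4}, it has a neighbor $u\in S$ such that
$$\df_7(C\cup T,S-u+v)\leq\df_7(C\cup T,S).$$
Move the guard from $u$ to $v$, and replace all mobile edges with the edges of a matching given by Claim~\ref{cl3}. The new edges are labelled mobile. The sets $A$, $Z$, $T$ and $C$ do not change, and $S$ becomes $S-u+v\subseteq C$. So we obtain a position that satisfies (\ref{i1})--(\ref{i3}). The first term of $\Phi$ does not grow and the second does not change, which preserves~(\ref{i4}).

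Thus all attacks are answered while $r<7b$. If $r$ reaches $7b$, then $|M|\leq30b$ by Claim~\ref{cl1}, and Lemma~\ref{l11} gives a basic position with the current set of guards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Start from the basic position with $M=\emptyset$ and $D=I$. In a basic position, every unoccupied vertex is an end of a fixed edge or lies in $W\setminus Z$. If $|M|<30b$, answer the attack by Lemma~\ref{l10}(a) or~(c). Then $|M|\leq30b$, and Lemma~\ref{l11} returns us to a basic position. If $|M|=30b$, play a round as in Lemma~\ref{l12}.

In this way every attack is answered, so $I$ is an eternal dominating set of $G$. Since $I$ is independent, Lemma~\ref{l7} gives $k\leq\alpha(G)\leq\gamma^{\infty}(G)\leq k$.
\end{proof}

\section{Graphs without short cycles}

It remains to apply Theorem~\ref{thm4} to the graphs from Lemmas~\ref{l1} and~\ref{l2}.

\begin{lemma}\label{l13}
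Let $H$ be a triangle-free $b$-joined graph on $n$ vertices, and let $k$ and $t$ be integers with $40b\leq k\leq t\leq n/3$. Then $H$ has a subgraph $G'$ with $\alpha(G')=\gamma^{\infty}(G')=k$ and $\theta(G')=t$.
\end{lemma}

\begin{proof}
Choose any set $I$ of $k$ vertices, and let $G$ be given by Theorem~\ref{thm4}. Every clique of $G$ has at most two vertices and $b\leq n/3$, so
$$\theta(G)\geq(n-b)/2\geq n/3\geq t.$$
Delete the vertices of $V(G)\setminus I$ one at a time. Each graph obtained contains the independent set $I$ and is an induced subgraph of $G$. By Lemma~\ref{l7}, it has $\alpha=\gamma^{\infty}=k$. Each deletion lowers $\theta$ by at most one, and the last graph has $\theta=k\leq t$. Hence one of these graphs, or $G$ itself, has $\theta=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) Choose $c>0$ so that $c_1\sqrt{8c}\leq1/80$, and put $n=\lceil3ck^2/\ln k\rceil$. For large $k$ we have $n\leq4ck^2/\ln k$ and $\ln n\leq2\ln k$. Hence
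$$b=\lceil c_1\sqrt{n\ln n}\,\rceil\leq k/80+1\leq k/40.$$
Since $t\leq n/3$, the statement follows from Lemmas~\ref{l1} and~\ref{l13}.

(b) Put $n=\lceil3k^{1+1/\ell}\rceil$. Lemma~\ref{l2} gives a $b$-joined graph on $n$ vertices with girth greater than $\ell$, where $b=O(k^{1-1/\ell^2}\ln k)$. If $k$ is large in terms of $\ell$, then $40b\leq k$. Again $t\leq n/3$, so Lemma~\ref{l13} applies, and the subgraph it gives has girth greater than $\ell$.
\end{proof}

\textbf{Remark~4.} The parameters $\alpha$, $\gamma^{\infty}$ and $\theta$ are additive over components. By Lemma~\ref{l7}, every component of a graph from Theorem~\ref{thm3} has $\alpha=\gamma^{\infty}$, and some component has $\theta/\gamma^{\infty}\geq t/k$. So for every $\ell$ there are connected graphs of girth greater than $\ell$ with $\alpha=\gamma^{\infty}$ and with $\theta/\gamma^{\infty}$ arbitrarily large. Our examples have many vertices, and the least order of a graph as in Problem~\ref{p1} is still unknown.

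\end{document}
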